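\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Latin squares with many subsquares of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\zeta(n,m)$ be the largest number of subsquares of order $m\ge 2$ in a
Latin square of order $n$. Using amalgams of linearly represented Latin
squares, we prove that $\zeta(n,m)=O(n^3)$ if and only if $m\in\{2,3,5\}$, and
that $\zeta(n,m)=\Omega(n^4)$ otherwise. We also show that the exponent of
growth is of order $\log m$ for all $m$, prime or not, and we find the exact
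order of growth when $m\le 16$ or $m=2^d-1$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Latin square} of order $n$ consists of three disjoint $n$-element sets
of \emph{points}, called rows, columns and symbols, and of a set of (row,
column, symbol) triples, called \emph{cells}, such that any two points of
different kinds lie in exactly one cell. A \emph{subsquare} is a set of points
that forms a Latin square with the cells it contains. Let $\zeta(n,m)$ be the
largest number of subsquares of order $m$ in a Latin square of order $n$.
Asymptotic statements about $\zeta(n,m)$ refer to fixed $m$ and $n\to\infty$.

The study of $\zeta(n,m)$ began with Heinrich and Wallis \cite{HW} for $m=2$
and with van Rees \cite{vR} for $m=3$. For general $m$, Browning,
Vojt\v{e}chovsk\'y and Wanless \cite{BVW} gave the bound $O(n^{\sqrt{2m}+2})$,
and Browning, Stones and Wanless \cite{BSW} made the exponent logarithmic in
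$m$. The best results known to us are those of Browning, Cameron and Wanless
\cite{BCW}; see \cite[\S2]{GMW} for a recent summary. They proved that
$\zeta(n,m)$ is $\Theta(n^3)$ for $m\in\{2,3,5\}$, $\Theta(n^4)$ for
$m\in\{4,6,9,10\}$ and $\Theta(n^{d+2})$ for $m=2^d$, and that
\begin{equation}\label{eqn:BCW}
    \zeta(n,m)=O\bigl(n^{3+\lfloor\log_2(m/3)\rfloor}\bigr)
\end{equation}
when $m$ is not a power of $2$.

The first order left open by \cite{BCW} is $m=7$. The difficulty is common to
all primes, since a cyclic square has only $O(n^3)$ copies in a Latin square of
order $n$. It is thus natural to ask whether there can be more than cubically
many subsquares of some prime order. (We recall this question being posed by
Wanless, but we cannot give a printed reference.) We answer it for every order,
prime or not:

\begin{theorem}\label{thm:Main}
Let $m\ge 2$. Then $\zeta(n,m)=O(n^3)$ if and only if $m\in\{2,3,5\}$. For
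every other $m$ we have $\zeta(n,m)=\Omega(n^4)$.
\end{theorem}

In fact, the logarithm in \eqref{eqn:BCW} is needed no matter how $m$ factors.

\begin{theorem}\label{thm:Growth}
\mbox{}
\begin{enumerate}
\item[(i)] $\zeta(n,m)=\Omega(n^{\lfloor\log_3 m\rfloor+1})$ for every $m\ge2$.
\item[(ii)] $\zeta(n,2^d-1)=\Theta(n^{d+1})$ for every $d\ge 2$, so
\eqref{eqn:BCW} is attained for these orders.
\item[(iii)] For $2\le m\le 16$ we have $\zeta(n,m)=\Theta(n^e)$, where
\begin{displaymath}
\begin{array}{c|ccccccccccccccc}
m&2&3&4&5&6&\mathbf{7}&8&9&10&\mathbf{11}&\mathbf{12}&\mathbf{13}&\mathbf{14}&\mathbf{15}&16\\
\hline
e&3&3&4&3&4&4&5&4&4&4&5&4&4&5&6
\end{array}
\end{displaymath}
\item[(iv)] $\zeta(n,m)=O(n^{0.96\log_2 m})$ for all but $O(M^{0.9})$ of the
integers $m\le M$.
\end{enumerate}
\end{theorem}

The boldface orders in (iii) are those not in the above list from \cite{BCW}.
We do not determine the exact exponent for general $m$.

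The upper bounds come from small generating sets, which are the subject of
\S\ref{sec:Generators}. For the lower bounds we attach vectors to the points of
a Latin square $L$ so that the three vectors of each cell are dependent. In
\S\ref{sec:Amalgam} we show that if these vectors span a space of dimension
$D$, then a suitable amalgam over $L$ contains $\Omega(n^D)$ copies of $L$. The
linear relation may change from cell to cell, because the blocks of an amalgam
can be chosen independently. This freedom is what makes prime orders
accessible.

It then remains to construct squares with large $D$. In \S\ref{sec:Adjoin} we
treat the orders $2^d-1$, and we adjoin a common subsquare to the diagonal
blocks of an amalgam to reach all orders from $7$ to $26$ except $11$. Order
$11$ gets its own construction in \S\ref{sec:Eleven}. In \S\ref{sec:Large} we
inflate a ternary projective space according to the ternary digits of $m$,
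which completes the proofs of Theorem \ref{thm:Main} and of Theorem
\ref{thm:Growth}(i)--(iii). Part (iv) is proved in \S\ref{sec:Typical}.

\section{Generating sets}\label{sec:Generators}

We use two standard facts. A proper subsquare has at most half the order of the
whole square. Conversely, by Ryser's theorem \cite{Ryser}, a Latin square of
order $b$ is a subsquare of some Latin square of order $n$ whenever $n\ge 2b$.

If a subsquare contains two points of a cell, it contains the third. For a set
$X$ containing points of at least two kinds, let $\gen{X}$ be the smallest
subsquare containing $X$, the subsquare \emph{generated} by $X$. The following
is immediate.

\begin{lemma}\label{lem:Count}
If every Latin square of order $m$ is generated by at most $g$ points, then
$\zeta(n,m)\le(3n)^g$.
\end{lemma}

The next lemma yields the known upper bounds, including \eqref{eqn:BCW}. We
include a proof for completeness.

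\begin{lemma}\label{lem:Doubling}
A Latin square $L$ of order $m$ is generated by at most
$2+\lfloor\log_2m\rfloor$ points. If $m$ is not a power of $2$, then some three
points generate a subsquare of order at least $3$, and $L$ is generated by at
most $3+\lfloor\log_2(m/3)\rfloor$ points.
\end{lemma}

\begin{proof}
Two points generate a cell, and adding a point outside a subsquare at least
doubles the order of the subsquare generated. This gives the first bound, and
it gives the second once the three points are found.

Assume that no two rows and a column generate a subsquare of order at least
$3$. Let $\sigma_r$ be the bijection from columns to symbols defined by the row
$r$. Then $(\sigma_r^{-1}\sigma_{r'})^2=1$ for all $r$, $r'$. Fix a row $r_0$
and set $\tau_r=\sigma_{r_0}^{-1}\sigma_r$. We have
$\tau_r^2=(\tau_r\tau_{r'})^2=1$, so the permutations $\tau_r$ generate an
elementary abelian $2$-group. This group is transitive on the columns, and
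hence $m$ is a power of $2$.
\end{proof}

Let $F$ be a subsquare of $L$. A \emph{fibre} over $F$ is a set
$\gen{F,x}\setminus F$ with $x\notin F$. Its \emph{weight} is the number of
rows in it, which is also the number of its columns and of its symbols.

\begin{lemma}\label{lem:Fibres}
Let $F$ have order $u$, and assume that $\gen{F,x}$ has order less than $4u$
for every point $x$. Then:
\begin{enumerate}
\item[(i)] the fibres have weight at least $u$ and partition the points outside
$F$, and every subsquare containing $F$ is a union of $F$ and of fibres;
\item[(ii)] if such a subsquare contains two fibres then it contains at least
three, and if it contains exactly three then their weights are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in\gen{F,x}\setminus F$ then $F\subsetneq\gen{F,y}\subseteq\gen{F,x}$.
The second inclusion cannot be proper, as $\gen{F,x}$ would then have order at
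least $4u$. This implies (i).

Let $A\ne B$ be fibres in the subsquare, and fix a row $r\in A$. For a column
$c\in B$, the symbol in the cell through $r$ and $c$ lies in neither of the
subsquares $F\cup A$, $F\cup B$. Hence there is a third fibre $C$. Distinct
columns give distinct symbols, so if there is no fourth fibre then the weight
of $B$ is at most that of $C$. We are done by symmetry.
\end{proof}

\begin{proposition}\label{prp:Thirteen}
Every Latin square $L$ of order $m\in\{13,14\}$ is generated by four points.
\end{proposition}

\begin{proof}
Assume not. By Lemma \ref{lem:Doubling}, three points generate a subsquare $F$
of order $u\ge3$. Every $\gen{F,x}$ is a proper subsquare, so its order is at
most $7$. Thus $u=3$, Lemma \ref{lem:Fibres} applies, and every fibre has
weight $3$ or $4$. The weights add up to $10$ or $11$, so there are exactly
three fibres. Their weights cannot be equal, a contradiction.
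\end{proof}

\section{Representations and amalgams}\label{sec:Amalgam}

Let $K$ be a finite field. A \emph{representation} of a Latin square $L$ of
\emph{rank} $D$ over $K$ is a map $\varphi$ from the points of $L$ to a
$D$-dimensional $K$-vector space $V$ such that the image of $\varphi$ spans
$V$, and such that every cell $\ell=(r,c,s)$ satisfies a relation
\begin{equation}\label{eqn:Relation}
    \alpha_\ell\varphi(r)+\beta_\ell\varphi(c)+\gamma_\ell\varphi(s)=0,
    \qquad \alpha_\ell,\beta_\ell,\gamma_\ell\in K\setminus\{0\}.
\end{equation}
We do not require $\varphi$ to be injective. Note that \eqref{eqn:Relation}
holds whenever the three vectors lie in a $2$-dimensional subspace and are
pairwise independent.

Fix one such relation for each cell, and let $E$ be a finite $K$-vector space.
Define $L[E]$ to have the points $(p,x)$, where $p$ is a point of $L$ and
$x\in E$, and the cells
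\begin{displaymath}
    ((r,x),(c,y),(s,z)),\quad\text{where }\ell=(r,c,s)\text{ is a cell of }L
    \text{ and }\alpha_\ell x+\beta_\ell y+\gamma_\ell z=0.
\end{displaymath}
Since the coefficients are nonzero, $L[E]$ is a Latin square. It arises by
replacing each cell of $L$ with its own Latin square on $E$, so it is an
instance of Bruck's construction \cite{Bruck44}, called the quasigroup amalgam
in \cite{KPV}. We count its subsquares by applying all linear maps to
$\varphi$, a device familiar from the theory of partition representations of
matroids \cite{Matus}.

\begin{proposition}\label{prp:Copies}
Let $L$ be a Latin square of order $m$ with a representation of rank $D$ over
$K$. For every $n\ge 2m$ there is a Latin square of order $n$ containing at
least $(n/(2m|K|))^D$ copies of $L$. In particular,
$\zeta(n,m)=\Omega(n^D)$.
\end{proposition}

\begin{proof}
Let $E=K^N$, where $N\ge0$ is the largest integer with $2m|K|^N\le n$. For a
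linear map $\theta:V\to E$, let
\begin{displaymath}
    L_\theta=\{(p,\theta\varphi(p)) : p\text{ is a point of }L\}.
\end{displaymath}
Applying $\theta$ to \eqref{eqn:Relation}, we see that every cell of $L$ lifts
to a cell of $L[E]$ inside $L_\theta$. Hence $L_\theta$ is a subsquare and a
copy of $L$. It determines $\theta$, because the image of $\varphi$ spans $V$.
We obtain $|E|^D$ distinct copies, where $|E|>n/(2m|K|)$. Finally, $L[E]$ has
order at most $n/2$, so it embeds in a Latin square of order $n$.
\end{proof}

The same amalgam also raises the rank.

\begin{lemma}\label{lem:Cone}
If $L$ has a representation of rank $D$ over $K$, then $L[K]$ has a
representation of rank $D+1$ over $K$.
\end{lemma}

\begin{proof}
Map $(p,x)$ to $(\varphi(p),x)\in V\oplus K$. A cell lying over $\ell$
satisfies the relation with coefficients $\alpha_\ell$, $\beta_\ell$,
$\gamma_\ell$. The span of the image contains $(\varphi(p),0)$ for all $p$, and
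it contains $(\varphi(p),1)-(\varphi(p),0)=(0,1)$.
\end{proof}

The square of order $1$ has the representation $(1,0)$, $(0,1)$, $(1,1)$ of
rank $2$ over every field. Lemma \ref{lem:Cone} therefore gives rank $d+2$ for
every prime power order $p^d$.

For even orders we use a well-known configuration, which underlies the
$3$-nets of tetrahedron type \cite[\S4.4]{KNP}.

\begin{lemma}\label{lem:Even}
If $K$ has a multiplicative subgroup $U$ of order $k\ge2$, then some Latin
square of order $2k$ has a representation of rank $4$ over $K$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_4$ be a basis of $K^4$. To each edge $ij$ of the complete
graph on $\{1,2,3,4\}$ attach the $k$ projective points spanned by the vectors
$v_i-\mu v_j$, $\mu\in U$. The three perfect matchings of the graph divide
these points into rows, columns and symbols. Two points of different kinds are
spanned by vectors $v_i-\mu v_j$ and $v_j-\nu v_l$ with $i$, $j$, $l$ distinct.
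The line through them contains exactly one point of the edge $il$, namely the
one spanned by $v_i-\mu\nu v_l$. Taking these triples as cells, we get a Latin
square and a representation. The vectors span $K^4$ because $k\ge2$.
\end{proof}

\begin{corollary}\label{cor:Even}
For every even $m\ge4$, some Latin square of order $m$ has a representation of
rank $4$. Some Latin square of order $12$ has a representation of rank $5$.
\end{corollary}

\begin{proof}
Every $k$ divides $|K|-1$ for some finite field $K$. For order $12$, take
$K=\F_3$ and $k=2$, and apply Lemma \ref{lem:Cone}.
\end{proof}

\section{Adjoining a common subsquare}\label{sec:Adjoin}

Let $(G,\circ)$ be an idempotent quasigroup. We regard it as the Latin square
with rows $a_1$, columns $a_2$ and symbols $a_3$ for $a\in G$, and with cells
$(a_1,a'_2,(a\circ a')_3)$. Call a representation of $G$ \emph{pointed} if
there are a vector $o\ne0$, vectors $e_a\notin Ko$ and distinct scalars $t_1$,
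$t_2$, $t_3$ such that
\begin{displaymath}
    \varphi(a_i)=e_a+t_io\qquad(a\in G,\ 1\le i\le3).
\end{displaymath}
Geometrically, the lines spanned by the diagonal cells all pass through one
point. Projective embeddings of Latin squares with such a concurrent
transversal were studied by Pretorius and Swanepoel \cite{PS}.

Since $e_a$ and $o$ are independent, every diagonal cell $\ell=(a_1,a_2,a_3)$
of a pointed representation satisfies
\begin{equation}\label{eqn:SumZero}
    \alpha_\ell+\beta_\ell+\gamma_\ell=0.
\end{equation}

\begin{lemma}\label{lem:PointedCone}
If $G$ has a pointed representation over $K$, then $G[K]$ is idempotent, and
its representation from Lemma \ref{lem:Cone} is pointed.
\end{lemma}

\begin{proof}
By \eqref{eqn:SumZero}, $((a_1,x),(a_2,x),(a_3,x))$ is a cell for all $a$ and
$x$. Use the vectors $(e_a,x)$ and $(o,0)$, and the same scalars $t_i$.
\end{proof}

For $k\ge1$, let $G_k$ be the Steiner quasigroup on $\F_2^k\setminus\{0\}$,
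defined by $a\circ a=a$ and $a\circ a'=a+a'$ for $a\ne a'$.

\begin{proposition}\label{prp:Mersenne}
The quasigroup $G_k$ of order $2^k-1$ has a pointed representation of rank
$k+1$ over $\F_4$.
\end{proposition}

\begin{proof}
Let $\omega\in\F_4$ satisfy $1+\omega+\omega^2=0$, and view $\F_2^k$ as a
subset of $\F_4^k$. In $\F_4^k\oplus\F_4$, set
\begin{displaymath}
    \varphi(a_1)=(a,1),\qquad\varphi(a_2)=(a,\omega),\qquad
    \varphi(a_3)=(a,\omega^2).
\end{displaymath}
The cells off the diagonal and on the diagonal satisfy, respectively,
\begin{align*}
    (a,1)+(a',\omega)+(a+a',\omega^2)&=0,\\
    (a,1)+\omega(a,\omega)+\omega^2(a,\omega^2)&=0.
\end{align*}
The representation is pointed with $o=(0,1)$ and $e_a=(a,0)$. The span of its
image contains $o$ and every $e_a$, so the rank is $k+1$.
\end{proof}

For $k=3$ we already get $\zeta(n,7)=\Omega(n^4)$. The square $G_3[E]$
responsible for this is the direct product of $G_3$ and $(E,+)$, with its seven
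diagonal blocks replaced by $x+\omega y+\omega^2z=0$.

We now enlarge the diagonal blocks so that they overlap. For $b=1$, the square
in the next proof is the loop amalgam of Foguel \cite{Foguel} and of Kinyon,
Pula and Vojt\v{e}chovsk\'y \cite[\S3]{KPV}. For general $b$ it is Sade's
singular direct product \cite{Sade}. What we add is that the rank survives,
since all the new points can be sent to $o$.

\begin{proposition}\label{prp:Adjoin}
Let $G$ be an idempotent quasigroup of order $v$ with a pointed representation
of rank $D$. If $w\ge1$ and $0\le b\le w$, then some Latin square of order
$vw+b$ has a representation of rank $D$.
\end{proposition}

\begin{proof}
Let $W$ and $H$ be disjoint sets of sizes $w$ and $b$. Choose a quasigroup
$(W,*)$, and a quasigroup $N$ on $W\cup H$ in which $H$ is a (possibly empty)
subquasigroup. The latter exists because $w+b\ge2b$. Define a multiplication on
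$(G\times W)\cup H$ by placing a copy of $N$ on each set
$N_a=(\{a\}\times W)\cup H$, and by setting
\begin{displaymath}
    (a,x)(a',y)=(a\circ a',x*y)\qquad\text{for }a\ne a'.
\end{displaymath}
Left multiplication by $(a,x)$ permutes $N_a$. For $a'\ne a$ it maps
$\{a'\}\times W$ onto $\{a\circ a'\}\times W$, and here $a\circ a'$ runs
through $G\setminus\{a\}$. Left multiplication by an element of $H$ permutes
$H$ and each $\{a\}\times W$. Right multiplications behave in the same way, so
we have a Latin square.

Map the row, column and symbol labeled by $(a,x)$ to $\varphi(a_1)$,
$\varphi(a_2)$ and $\varphi(a_3)$, respectively, and map all points labeled by
$H$ to $o$. These vectors span the same space as before. A cell with no point
in $H$ has the same three vectors as a cell of $G$. A cell with exactly one
point in $H$ lies in some $N_a$, and its vectors are $e_a+t_io$, $e_a+t_jo$ and
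$o$ with $i\ne j$. The first two differ by a nonzero multiple of the third, so
\eqref{eqn:Relation} holds. In any other cell all three vectors equal $o$, and
we can use the coefficients from \eqref{eqn:SumZero}.
\end{proof}

\begin{corollary}\label{cor:Small}
If $7\le m\le26$ and $m\ne11$, then some Latin square of order $m$ has a
representation of rank $4$.
\end{corollary}

\begin{proof}
The quasigroup $G_1$ of order $1$ has a pointed representation of rank $2$ over
$\F_3$ as well as over $\F_4$: take a basis $e$, $o$ and three distinct scalars
$t_i$. By Proposition \ref{prp:Mersenne} and Lemma \ref{lem:PointedCone}, each
quasigroup below has a pointed representation of rank $4$. The last column
lists orders of the form $vw+b$ with $0\le b\le w$.
\begin{displaymath}
\begin{array}{l|c|l}
    G&v&vw+b\\ \hline
    G_3&7&7,8,14,15,16,21,22,23,24\\
    G_1[\F_3][\F_3]&9&9,10,18,19,20\\
    G_2[\F_4]&12&12,13,24,25,26\\
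    G_1[\F_4][\F_4]&16&16,17
\end{array}
\end{displaymath}
Now apply Proposition \ref{prp:Adjoin}.
\end{proof}

Proposition \ref{prp:Adjoin} also shows that \eqref{eqn:BCW} is close to the
truth for all orders slightly below a power of $2$.

\begin{corollary}
If $0\le j<d$ and $1\le x\le2^j$, then $\zeta(n,2^d-x)=\Omega(n^{d-j+1})$.
\end{corollary}

\begin{proof}
Take $G=G_{d-j}$, $w=2^j$ and $b=2^j-x$, and use Proposition \ref{prp:Copies}.
\end{proof}

\section{Order $11$}\label{sec:Eleven}

We again adjoin a common subsquare to the diagonal blocks, but this time its
points are spread along a line.

Recall that a \emph{transversal} is a set of cells containing every point
exactly once. To \emph{prolong} along a transversal $T$ is to add a new row,
column and symbol, each labeled $\infty$, and to replace every $(r,c,s)\in T$
with the three cells
\begin{displaymath}
    (r,c,\infty),\qquad(r,\infty,s),\qquad(\infty,c,s).
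\end{displaymath}
If we prolong a Latin square along $b$ disjoint transversals and place any
Latin square of order $b$ on the new points, the result is a Latin square.

\begin{proposition}\label{prp:Eleven}
Some Latin square of order $11$ has a representation of rank $4$ over $\F_9$.
\end{proposition}

\begin{proof}
Start with the Latin square on $\F_3\times\F_3$ whose cells are the triples
with sum zero. For $\varepsilon=\pm1$, the cells
\begin{displaymath}
    ((a,x),(a,x+\varepsilon),(a,x-\varepsilon)),\qquad a,x\in\F_3,
\end{displaymath}
form a transversal $T_\varepsilon$. Prolong along $T_1$ and $T_{-1}$, label the
new points by $\infty_1$ and $\infty_{-1}$, and place a square of order $2$ on
them.

Fix $t\in\F_9\setminus\F_3$ and a basis $e_0$, $e_1$, $f$, $o$ of $\F_9^4$, and
set $e_2=-e_0-e_1-(1+t)o$. Define $\varphi$ by
\begin{displaymath}
\begin{array}{c|ccc}
    &\text{row}&\text{column}&\text{symbol}\\ \hline
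    (a,x)&e_a+xf&e_a+xf+o&e_a+xf+to\\
    \infty_\varepsilon&\varepsilon f+(t-1)o&-\varepsilon f+to&\varepsilon f+o
\end{array}
\end{displaymath}
These vectors span $\F_9^4$. There are four types of cells to check.

First consider a cell $((a,x),(a',y),(a'',z))$ with $a$, $a'$, $a''$ distinct.
Its three vectors add up to $e_0+e_1+e_2+(x+y+z)f+(1+t)o=0$.

The other cells that survive the prolongation are $((a,x),(a,x),(a,x))$. With
$v=e_a+xf$, such a cell satisfies $(t-1)v-t(v+o)+(v+to)=0$.

Next let $(r,c,s)\in T_\varepsilon$. As $-2=1$ in $\F_3$, we have
\begin{displaymath}
    \varphi(c)-\varphi(r)=\varepsilon f+o,\quad
    \varphi(s)-\varphi(r)=-\varepsilon f+to,\quad
    \varphi(s)-\varphi(c)=\varepsilon f+(t-1)o.
\end{displaymath}
The right-hand sides are the vectors of the symbol, the column and the row
$\infty_\varepsilon$, respectively. Hence the three cells replacing $(r,c,s)$
satisfy \eqref{eqn:Relation}.

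Finally, in a cell of the subsquare of order $2$, the three vectors are nonzero
multiples of $f\pm(t-1)o$, $f\pm to$ and $f\pm o$. Because $t\notin\F_3$, no
two of $t-1$, $t$, $1$ agree up to sign. The vectors are therefore pairwise
independent in the span of $f$ and $o$, and \eqref{eqn:Relation} holds.
\end{proof}

\section{Arbitrary orders}\label{sec:Large}

To reach every order, we give weights to the points of a projective space and
fill in its lines, as in Wilson's fundamental construction \cite{Wilson}.
Benson and Dukes \cite{BD} used inflated finite geometries in a similar way to
build Latin squares covered by small subsquares. We need the following small
ingredients, which are special cases of Heinrich's results on disjoint
subquasigroups \cite{Heinrich}.

\begin{lemma}\label{lem:Line}
Let $X_0$, $X_1$, $X_2$ and $X_\infty$ be disjoint sets, the first three of
size $w\in\{1,2\}$ and the last of size $w'\in\{0,1,2\}$. There is a set of
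ordered triples, each with entries from three different sets, such that any two
elements from different sets occur in any two prescribed positions of exactly
one triple.
\end{lemma}

\begin{proof}
Let $X_a=\{a\}\times\mathbb Z_w$ for $a\in\F_3$. When $w'=0$, take the triples
\begin{displaymath}
    ((a,x),(a+\varepsilon,y),(a-\varepsilon,z)),\qquad
    x+y+z=\begin{cases}0,&\text{if }\varepsilon=1,\\
                       1,&\text{if }\varepsilon=-1.\end{cases}
\end{displaymath}
Among them are two disjoint transversals, that is, sets of triples containing
every element once in each position. For $w=1$, they are given by
$\varepsilon=1$ and by $\varepsilon=-1$. For $w=2$, the first consists of the
triples with $(\varepsilon;x,y,z)$ equal to $(1;0,0,0)$ or $(-1;1,1,1)$, and
the second of those with $(1;1,1,0)$ or $(-1;0,0,1)$. For $w'>0$, prolong along
$w'$ of these transversals, and let $X_\infty$ be the set of new labels.
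\end{proof}

\begin{proposition}\label{prp:Ternary}
If $3^d\le m<3^{d+1}$, then some Latin square of order $m$ has a representation
of rank $d+1$ over $\F_3$.
\end{proposition}

\begin{proof}
Write $m=\sum_{i=0}^dw_i3^i$ with $w_i\in\{0,1,2\}$ and $w_d\ne0$. Number the
coordinates of $\F_3^{d+1}$ from $0$ to $d$. Let $P_i$ be the set of points of
$PG(d,3)$ whose last nonzero coordinate is the $i$th, so that $|P_i|=3^i$.
Choose disjoint sets $X_p$ with $|X_p|=w_i$ for $p\in P_i$. Their union $X$ has
size $m$.

Consider a line, and let $i$ be the largest index for which it meets $P_i$. The
line lies in the subspace $P_0\cup\dots\cup P_i$ and meets its hyperplane
$P_0\cup\dots\cup P_{i-1}$ in one point. So three of its four points are in
$P_i$. If $w_i>0$, place the triples of Lemma \ref{lem:Line} on the four
corresponding sets $X_p$. If $w_i=0$, at most one of these sets is nonempty and
we do nothing. Also place a Latin square on each nonempty $X_p$. Since two
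distinct projective points lie on exactly one line, the result is a Latin
square with rows, columns and symbols labeled by $X$.

Map all points labeled by $X_p$ to a fixed vector $v_p$ spanning $p$. A cell
inside $X_p$ satisfies $v_p+v_p+v_p=0$. Every other cell is mapped to three
distinct collinear points, so it satisfies \eqref{eqn:Relation} too. The
vectors $v_p$ with $p\in P_d$ span $\F_3^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For $m\in\{2,3,5\}$, Lemmas \ref{lem:Count} and \ref{lem:Doubling} give
$\zeta(n,m)=O(n^3)$. For every other $m\ge2$, some Latin square of order $m$
has a representation of rank at least $4$. Indeed, use Corollary
\ref{cor:Even} for $m\in\{4,6\}$, Corollary \ref{cor:Small} and Proposition
\ref{prp:Eleven} for $7\le m\le26$, and Proposition \ref{prp:Ternary} for
$m\ge27$. Proposition \ref{prp:Copies} now gives $\zeta(n,m)=\Omega(n^4)$.
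\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Growth}\textup{(i)--(iii)}]
Part (i) follows from Propositions \ref{prp:Ternary} and \ref{prp:Copies}. For
(ii), the lower bound follows from Propositions \ref{prp:Mersenne} and
\ref{prp:Copies}. The upper bound is \eqref{eqn:BCW}, since
$\lfloor\log_2((2^d-1)/3)\rfloor=d-2$ for $d\ge2$.

The upper bounds in (iii) follow from Lemma \ref{lem:Count}, together with
Proposition \ref{prp:Thirteen} for $m\in\{13,14\}$ and Lemma
\ref{lem:Doubling} otherwise. The lower bounds come from the remark after Lemma
\ref{lem:Cone} for $m\in\{2,3,5,8,16\}$, from Corollary \ref{cor:Even} for
$m=12$, from (ii) for $m=15$, and from Theorem \ref{thm:Main} in the remaining
cases.
\end{proof}

\section{An upper bound for almost all orders}\label{sec:Typical}

The bound \eqref{eqn:BCW} allows each new generator to merely double the order.
We show that a long run of doublings forces the order to have the form found in
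Proposition \ref{prp:Adjoin}. Let $\lambda=3/\log_210=0.9030\ldots$.

\begin{proposition}\label{prp:Dichotomy}
Let $L$ be a Latin square of order $m$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is generated by at most $5+\lambda\log_2m$ points;
\item[(ii)] $m=(2^k-1)w+u$ for some integers $k\ge1$ and $1\le u\le w$, and $L$
is generated by at most $2+\lambda\log_2m+(1-\lambda)k$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with a cell. For as long as possible, add three generators that multiply
the order of the current subsquare by at least $10$. We end with a subsquare
$F$ of order $u$ that is generated by at most
$2+3\log_{10}u=2+\lambda\log_2u$ points, and such that every $\gen{F,x,y,z}$
has order less than $10u$. If one of the subsquares $\gen{F,x,y,z}$ is $L$,
then (i) holds. Assume that none is.

Then every $\gen{F,x,y}$ is proper and can be doubled by one more point, so its
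order is less than $5u$. In particular, Lemma \ref{lem:Fibres} applies. Any two
distinct fibres generate, with $F$, a subsquare containing at most three
fibres. It therefore contains exactly three, their weights are equal, and any
two of them generate the same subsquare with $F$. Thus all fibres have the same
weight $w\ge u$, and these triples form a Steiner triple system on the set of
fibres. The fibres in any subsquare containing $F$ form a subsystem.

Any three fibres lie, together with $F$, in a subsquare of order less than
$10u$, and hence in a subsystem of order at most $8$. Such a subsystem is a
single point, a triple or the Fano plane. Consequently any three elements of
the associated Steiner loop lie in a subgroup, so this loop is an elementary
abelian $2$-group, say of order $2^k$. There are then $2^k-1$ fibres, and $k$
of them generate the triple system. Hence $m=(2^k-1)w+u$, and $L$ is generated
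by $F$ and $k$ further points. As $m\ge2^ku$, the number of generators is at
most $2+\lambda(\log_2m-k)+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Growth}\textup{(iv)}]
Consider the integers $m$ with $M/2<m\le M$. Call $m$ exceptional if
$m=(2^k-1)w+u$ with $1\le u\le w$ and $2^k>M^{0.55}$. For a given $k$ we have
$u\le w\le2M/2^k$, which leaves at most $4M^2/4^k$ values of $m$. Summing over
$k$, we find $O(M^{0.9})$ exceptional integers.

If $m$ is not exceptional, Proposition \ref{prp:Dichotomy} shows that every
Latin square of order $m$ is generated by at most
\begin{displaymath}
    5+\bigl(\lambda+0.55(1-\lambda)\bigr)\log_2M\le5+0.957\log_2M
\end{displaymath}
points. This is less than $0.96\log_2m$ when $M$ is large, and Lemma
\ref{lem:Count} applies. To finish, add up the exceptions over the ranges
$(M/2^{i+1},M/2^i]$.
\end{proof}

Let $e(m)=\limsup_{n\to\infty}\log\zeta(n,m)/\log n$. By Theorem
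\ref{thm:Growth} and Lemma \ref{lem:Doubling}, the ratio $e(m)/\log_2m$ has no
limit, even along odd $m$. Its upper limit is $1$, and its lower limit lies
between $\log_32=0.6309\ldots$ and $0.96$.

\begin{problem}
Is $e(m)=(1+o(1))\log_3m$ for almost all $m$?
\end{problem}

All exponents found in this paper are ranks of representations.

\begin{problem}
Is $e(m)$ always the largest rank of a representation of a Latin square of
order $m$? In particular, is it always an integer?
\end{problem}

\end{document}
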